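\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\def\EE{\mathscr{E}}
\def\FF{\mathscr{F}}
\def\GG{\mathscr{G}}
\def\HH{\mathscr{H}}
\def\II{\mathscr{I}}
\def\OO{\mathscr{O}}
\def\UU{\mathfrak{U}}
\def\bL{\mathbf{L}}
\def\bM{\mathbf{M}}
\def\rH{\mathrm{H}}
\def\rR{\mathrm{R}}
\def\rW{\mathrm{W}}
\def\cris{\mathrm{crys}}
\def\conv{\mathrm{conv}}
\def\fl{\mathrm{fl}}
\def\ctens{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator*{\hocolim}{hocolim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{nothing}[theorem]{}
\numberwithin{equation}{theorem}

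\title[Higher direct images of convergent isocrystals]{Higher direct images of convergent isocrystals: non-proper morphisms and logarithmic growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Xu proved that higher direct images under a smooth proper morphism preserve convergent isocrystals. We strengthen this theorem in two ways. First, we allow non-proper smooth morphisms. In relative dimension $d$, the $i$-th direct image is a convergent isocrystal for $i\le d-e-2$ if the morphism is $e$-concave, for instance if it has a compactification whose boundary has fibers of dimension at most $e$. The same holds for $i>d+q$ if the morphism is $q$-convex. Second, we show that the order of logarithmic growth increases by at most $\min(i,2d-i)$. The base may be singular, no Frobenius structure is needed, and the three bounds are optimal.
\end{abstract}

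\maketitle
\tableofcontents

\section{Introduction}

\begin{nothing}
Fix a perfect field $k$ of characteristic $p>0$, with ring of Witt vectors $\rW$. Berthelot's conjecture (\cite{Ber86} 4.3) asserts that (over)convergent ($F$-)isocrystals are stable under smooth proper higher direct images; its versions are compared in \cite{Laz15}. Building on work of Ogus \cite{Og84} and Shiho \cite{Shi07}, Xu proved it for the convergent topos (\cite{Xu} 1.9). A crystalline version is due to Di Proietto, Tonini and Zhang \cite{DTZ}. The overconvergent version was proved by Ertl and Vezzani \cite{EV} for constant coefficients and by Qin \cite{Qin} for general ones; Qin also reports an independent proof by D'Addezio.

We address two questions left by these results. The first is how much of Xu's theorem survives without properness. Some restriction is needed, since the convergent cohomology of the affine line is infinite-dimensional. The second is quantitative: how large can the Taylor coefficients of a higher direct image be?
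\end{nothing}

\begin{nothing}
By a \emph{variety} we mean a separated $k$-scheme of finite type, not necessarily reduced. An (affine) \emph{enlargement} of a variety $Y$ is a flat $\rW$-algebra $B$, topologically of finite type, with a $k$-morphism $u:\Spec(B/p)_{\mathrm{red}}\to Y$. A \emph{convergent isocrystal} assigns to each enlargement a finite $B[\frac1p]$-module, compatibly with extension of scalars. For a morphism $g:X\to Y$, we write $\rR^ig_{\conv*}$ for the higher direct images between the convergent topoi, with their Zariski topology.

We replace properness by algebraic analogues of the conditions of Andreotti and Grauert \cite{AG}.
\end{nothing}

\begin{definition}\label{def cc}
Let $g:X\to Y$ be a morphism of varieties and $q,e$ integers.

(i) We say that $g$ is \emph{$q$-convex} if $\rR^jg_*\FF$ is coherent for every coherent sheaf $\FF$ on $X$ and every $j>q$.

(ii) We say that $g$ is \emph{$e$-concave} if there are a proper morphism $\bar g:\overline X\to Y$ and a coherent ideal $\II$ on $\overline X$ with $X=\overline X\setminus V(\II)$, such that every finitely generated graded module $\bigoplus\GG_m$ over $\bigoplus\II^m/\II^{m+1}$ satisfies
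\[
\rR^j\bar g_*\GG_m=0\qquad\text{for } j>e\text{ and } m\gg0.
\]
\end{definition}

A proper morphism satisfies both conditions for all integers $q,e$, including negative ones. Condition (ii) holds whenever the fibers of $\overline X\setminus X\to Y$ have dimension at most $e$; here $\overline X$ may have any singularities and need not be flat over $Y$. It also holds, with $e=0$, if the boundary is a Cartier divisor with relatively ample conormal bundle. Condition (i) holds if $X$ is proper over an affine $Y$-scheme, with fibers of dimension at most $q$ outside a closed subset that is finite over $Y$.

\begin{theorem}[\S\ref{sec images}]\label{thm A}
Let $g:X\to Y$ be a smooth morphism of varieties of pure relative dimension $d$, and $\EE$ a convergent isocrystal (resp. $F$-isocrystal) on $X$. Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $g$ is $q$-convex and $i>d+q$;
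\item[(b)] $g$ is $e$-concave and $i\le d-e-2$.
\end{itemize}
Then $\rR^ig_{\conv*}\EE$ is a convergent isocrystal (resp. $F$-isocrystal) on $Y$.
\end{theorem}

The assertion is local on $Y$, so Xu's theorem is the case where $g$ is proper. No condition is imposed on $\EE$ at infinity. Neither bound on $i$ can be improved (\ref{ex concave}, \ref{ex convex}). The proof also yields a weak Lefschetz theorem for open varieties.

\begin{coro}[\ref{pf Lef}]\label{cor Lef}
Let $\overline X\subset\mathbb P^N_k$ be a closed subscheme and $X\subset\overline X$ a smooth open subscheme of pure dimension $d$ whose complement has dimension at most $e$, where $0\le e<d$. Let $V$ be the intersection of $\overline X$ with $e+1$ hyperplanes. Suppose that $V$ is contained in $X$ and is smooth of pure dimension $d-e-1$. For every convergent isocrystal $\EE$ on $X$, the map
\[
\rH^j_{\conv}(X,\EE)\to\rH^j_{\conv}(V,\EE)
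\]
is bijective for $j<\dim V$ and injective for $j=\dim V$.
\end{coro}

\begin{nothing}
Let $\EE$ be a convergent isocrystal on a smooth variety. On a local lifting with coordinates, the operators $\partial^{[\mu]}=\nabla(\partial)^\mu/\mu!$ act on the Banach module attached to $\EE$. Convergence says that their norms grow subexponentially. For a real number $\delta\ge0$, we say that $\EE$ has \emph{growth at most $\delta$} if
\[
\|\partial^{[\mu]}\|=O\bigl((1+|\mu|)^\delta\bigr).
\]
Its horizontal sections on residue discs then have logarithmic growth of order $\delta$ in the sense of Dwork \cite{Dw73}. On a singular variety, we impose this condition after pullback to every smooth variety (see \ref{def growth}, \ref{growth pullback}). By the theorem of Dwork and Robba, an isocrystal of rank $r$ has growth at most $r-1$ (\cite{Dw73,DR}; see \cite{BDV} \S4.2 for several variables).

Applied to a higher direct image, that theorem gives an exponent which increases with the Betti numbers of the fibers. Our second result replaces it by the optimal exponent. It applies in every degree when $g$ is proper.
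\end{nothing}

\begin{theorem}[\ref{pf B}]\label{thm B}
Under the hypotheses of \ref{thm A}, let $0\le i\le 2d$. If $\EE$ has growth at most $\delta$, then $\rR^ig_{\conv*}\EE$ has growth at most
\[
\delta+\min(i,2d-i).
\]
In particular, if $\EE$ has rank $r$, the growth is at most $r-1+\min(i,2d-i)$.
\end{theorem}

The last bound is attained for all $r$, $d$ and $i$ (\ref{ex growth}).

\begin{nothing}
Theorem \ref{thm A} is modeled on the finiteness theorems for coherent cohomology in \cite{AG} and (\cite{SGA2} VIII). Earlier results on non-proper families, such as Lazda's local acyclicity theorem for curves \cite{Laz18}, concern overconvergent coefficients. So does the Lefschetz theorem of Abe and Esnault \cite{AE}. To pass to a singular base we use Xu's results on Frobenius descent and on the rigid convergent topos, but not his theorem for proper morphisms.

Theorem \ref{thm B} is an analogue of Katz's bound for the exponent of nilpotence of the Gauss--Manin connection \cite{Ka70}. For an $F$-isocrystal, growth is bounded in terms of Frobenius slopes \cite{Dw73,CT}, which accounts for the case of constant coefficients in a proper family. In general there are no slopes, and we use lattices in all the Frobenius antecedents of $\EE$, in the spirit of Berthelot's Frobenius descent \cite{Ber00}. Their cohomology is controlled by the method of Berthelot and Ogus for Mazur's theorem (\cite{BO} \S8, \cite{Og94}).

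We prove nothing about overconvergence. We also do not know whether, in case (b), the direct image in degree $d-e-1$ is always a convergent isocrystal on a dense open subset of $Y$.
\end{nothing}

\begin{nothing}
Section \ref{sec prelim} states the known results that we need. Section \ref{sec coherent} treats coherent cohomology. In section \ref{sec crys}, we represent crystalline cohomology, compatibly with base change, by a complex whose terms are finitely generated in the required degrees. The difficulty in the concave case is that a lattice of $\EE$ need not be locally free, and low-degree cohomology is sensitive to depth. We therefore use the derived dual of a lattice of $\EE^\vee$. Theorem \ref{thm A} is proved in section \ref{sec images} and Theorem \ref{thm B} in section \ref{sec growth}. Section \ref{sec examples} contains the Lefschetz theorem and the examples.
\end{nothing}

\section{Preliminaries}\label{sec prelim}

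\begin{nothing}
A \emph{base ring} is a noetherian, $p$-torsion-free, $p$-adically complete $\rW$-algebra. An \emph{isogeny} of modules is a map whose kernel and cokernel are killed by a power of $p$. For a complex $K$, we write $K/p$ for the derived reduction modulo $p$, and $\ctens$ denotes the $p$-completed tensor product.

Throughout, $g:X\to Y$ is a smooth morphism of varieties of pure relative dimension $d$, and $\EE$ is a convergent isocrystal on $X$. The values of $\EE$ on enlargements are projective modules (\cite{Og84} 2.9). References to \cite{Xu} follow the numbering of the arXiv version of February 2018.
\end{nothing}

\begin{nothing}\label{presheaf}
For an enlargement $(B,u)$ of $Y$, let $X_u$ be the base change of $X$ by $u$. We denote by $\rH^i(B,u;\EE)$, or simply $\rH^i(B)$, the cohomology of $\EE$ on the convergent topos of $X_u$ over $\Spf B$. The sheaf $\rR^ig_{\conv*}\EE$ is associated with this presheaf, and it commutes with every base change $Y'\to Y$ (\cite{Xu} 5.3, 5.6). Its value at a closed point $y$, that is, on $\rW(k(y))$, is $\rH^i_{\conv}(X_y,\EE)$. We write morphisms of enlargements as ring maps.
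\end{nothing}

\begin{nothing}\label{Frob}
Pullback by the absolute Frobenius $F$, over the Frobenius $\sigma$ of $\rW$, is an autoequivalence of the category of convergent isocrystals. We denote by $\EE_n$ the \emph{$n$-th antecedent} of $\EE$, so that $F^{n*}\EE_n=\EE$.

More precisely, $F$ induces an equivalence of fppf convergent topoi, and a convergent isocrystal has the same cohomology for the fppf and Zariski topologies (\cite{Xu} 6.6, 6.7, 5.5). Hence the natural maps
\begin{equation}\label{eq Frob}
\rH^i(B^{\sigma^n},F^n\circ u;\EE_n)\to\rH^i(B,u;\EE),\qquad
F^{n*}\rR^ig_{\conv*}\EE_n\to\rR^ig_{\conv*}\EE
\end{equation}
are isomorphisms. Here $B^{\sigma^n}$ is $B$ with its $\rW$-structure twisted by $\sigma^n$.
\end{nothing}

\begin{nothing}\label{lattices}
Let $A$ be a base ring and $Z$ a smooth separated $A/p$-scheme of finite type. A \emph{lattice} on $Z/A$ is a finitely presented crystal whose values on local smooth liftings of $Z$ are $p$-torsion-free. On such a lifting, it amounts to a $p$-torsion-free coherent module with a topologically quasi-nilpotent integrable connection.

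Suppose that $A$ is topologically of finite type over $\rW$. A convergent isocrystal $\GG$ on $Z/A$ then determines a lattice $L$ up to isogeny, and there is a functorial isomorphism
\begin{equation}\label{eq comp}
\rH^i_{\conv}(Z/A,\GG)\simeq\rH^i_{\cris}(Z/A,L)[\tfrac1p]
\end{equation}
(\cite{Shi07} 2.35, 2.36). Properness is not required. We call $L$ a lattice of $\GG$.
\end{nothing}

\begin{nothing}\label{flat}
Let $Y_{\fl}$ be Xu's rigid convergent topos with the fppf topology. It is obtained by inverting admissible blow-ups of enlargements and using flat coverings of rigid spaces. It has a morphism $\epsilon$ to the convergent topos of $Y$, functorial in $Y$. We use three facts.

(i) The functors $\epsilon^*$ and $\epsilon_*$ identify convergent isocrystals with coherent crystals of $Y_{\fl}$, and $\rR^a\epsilon_*$ vanishes on the latter for $a>0$ (\cite{Xu} 8.18, 8.19, 8.24, 8.25).

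(ii) The sheaf $\rR^ig_{\fl*}\epsilon^*\EE$ is associated with the presheaf of \ref{presheaf} and commutes with base change (\cite{Xu} 8.22--8.25).

(iii) Let $Y'\to Y$ be proper and surjective. A module of $Y_{\fl}$ is a coherent crystal if its pullback to $Y'_{\fl}$ is one. This is proved in (\cite{Xu} 9.8), using (\cite{Og84} 4.7, 4.8). The argument there is written for a higher direct image, but uses only the stated hypothesis.
\end{nothing}

\begin{nothing}\label{Grauert}
Let $Q=[Q^{i-1}\to Q^i\to Q^{i+1}]$ be a complex of finite projective modules over a reduced affinoid algebra. The function $x\mapsto\dim\rH^i(Q\otimes\kappa(x))$ on maximal ideals is upper semicontinuous for the Zariski topology. If it is constant, both differentials have locally constant rank. Their kernels and images are then direct summands, so $\rH^i(Q)$ is projective and commutes with every extension of scalars.
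\end{nothing}

\section{Coherent cohomology of convex and concave morphisms}\label{sec coherent}

\begin{lemma}\label{bc}
The conditions of \ref{def cc} are stable under base change by any morphism of varieties $Y'\to Y$.
\end{lemma}
\begin{proof}
In case (ii) we use $\overline X\times_YY'$ and the ideal generated by $\II$. The properties to be checked are local on $Y'$, so it suffices to treat a closed immersion and a flat affine morphism.

For a closed immersion, the sheaves and graded modules to be tested over $Y'$ are among those tested over $Y$.

For a flat affine morphism, each coherent sheaf (resp. finitely generated graded module) $\FF'$ over $Y'$ is a quotient of the pullback $\FF_{Y'}$ of such an object over $Y$. The kernel $\FF''$ is of the same type. The assertion holds for $\FF_{Y'}$ by flat base change. It follows for $\FF'$ by descending induction on $j$, using the exact sequence of higher direct images $\rR^j\FF_{Y'}\to\rR^j\FF'\to\rR^{j+1}\FF''$.
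\end{proof}

\begin{nothing}
Let $R$ be a ring. We say that an object of $\mathrm D(R)$ is \emph{finite up to degree $n$} if it is represented by a bounded complex of projective modules whose terms of degree at most $n$ are finitely generated. This property is stable under extensions and under the shifts $[-a]$ with $a\ge0$.
\end{nothing}

\begin{prop}\label{duality}
Suppose that $Y=\Spec R$ is smooth over $k$ and that $g$ is $e$-concave. For every coherent sheaf $\FF$ on $X$, the complex $\RHom_X(\FF,\Omega^d_{X/Y})$ is finite up to degree $d-e-2$.
\end{prop}
\begin{proof}
Extend $\FF$ to a coherent sheaf $\overline\FF$ on $\overline X$. The restriction of $\bar g^!\OO_Y$ to $X$ is $\Omega^d_{X/Y}[d]$. Deligne's formula (\cite{RD} Appendix, Proposition 4) says that
\[
\mathrm{Hom}_X(\FF,\GG|_X)=\varinjlim_m\mathrm{Hom}_{\overline X}(\II^m\overline\FF,\GG)
\]
for quasi-coherent $\GG$. Apply it to an injective resolution of $\bar g^!\OO_Y$. Grothendieck duality for $\bar g$ then gives
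\[
\RHom_X(\FF,\Omega^d_{X/Y})\simeq\hocolim_m C_m,\qquad
C_m=\rR\Gamma(\overline X,\II^m\overline\FF)^\vee[-d].
\]
The complexes $C_m$ are perfect, since $R$ is regular.

Put $\GG_m=\II^m\overline\FF/\II^{m+1}\overline\FF$ and $s=\dim R$. The cone of $C_m\to C_{m+1}$ is $\rR\Gamma(\overline X,\GG_m)^\vee[1-d]$. For $m\ge m_0$, the cohomology of $\GG_m$ lies in degrees $[0,e]$, so $\rR\Gamma(\overline X,\GG_m)$ is represented by finite projective modules in degrees $[-s,e]$. The cone is therefore represented in degrees $[d-e-1,d+s-1]$.

Starting from a bounded complex of finite projective modules representing $C_{m_0}$, we can thus represent the transition maps by termwise split injections which add projective modules only in these degrees. The union of these complexes has the required form.
\end{proof}

\section{Crystalline cohomology of lattices}\label{sec crys}

Let $A$ be a base ring. An $A$-module is \emph{topologically projective} if it is a direct summand of the $p$-adic completion of a free module.

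\begin{lemma}\label{lift}
Let $K\in\mathrm D(A)$ be derived $p$-complete, and suppose that $K/p$ is represented by a bounded above complex $\overline P$ of projective $A/p$-modules. Then $K$ is represented by a complex $P$ of topologically projective modules with $P/pP\simeq\overline P$. The module $P^i$ is finite projective whenever $\overline P^i$ is finitely generated. For every base ring $B$ over $A$, the termwise completion $P\ctens_AB$ represents $K\ctens^{\mathrm L}_AB$.
\end{lemma}
\begin{proof}
By derived Nakayama, $K$ is bounded above. Choose a bounded above free resolution $G$ of $K$. Its termwise completion $\widehat G$ also represents $K$, and $\widehat G\ctens B$ represents $K\ctens^{\mathrm L}B$.

The complexes $G/pG$ and $\overline P$ are homotopy equivalent. Hence they become isomorphic after adding contractible bounded above complexes of projective modules. We may arrange that the complex added to $G/pG$ is a sum of cones of identity maps of free modules, and then lift it to $A$. We may therefore assume that
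\[
G^j/pG^j=\overline P^j\oplus\overline U^j\oplus d\overline U^{j-1},
\]
with $\overline P$ a subcomplex and $d$ injective on each $\overline U^j$.

By lifting idempotents, lift $\overline U^j$ to a direct summand $U^j$ of $\widehat G^j$. A map of $p$-complete $p$-torsion-free modules is invertible if it is so modulo $p$. It follows that $U\oplus dU$ is a contractible subcomplex of $\widehat G$ and a direct summand in each degree. The quotient is the required complex $P$. The finiteness of $P^i$ follows from that of $\overline P^i$ by completeness.
\end{proof}

\begin{lemma}\label{three}
Let $P$ be a complex of topologically projective $A$-modules with $P^i$ finitely generated. There is a complex $Q=[A^s\to P^i\to A^t]$, in degrees $i-1,i,i+1$, such that $Q\otimes B$ and $P\ctens B$ have the same cocycles and coboundaries in degree $i$, for every base ring $B$ over $A$.
\end{lemma}
\begin{proof}
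Write $P^{i+1}$ as a direct summand of a completed free module. The coordinates of $d^i$ generate a submodule of $(P^i)^\vee$. Since $A$ is noetherian, finitely many of them suffice. These define a map $P^i\to A^t$ which has the same kernel as $d^i$ over every $B$.

Choose a surjection $A^s\to d(P^{i-1})$. The image of $B^s$ in $P^i\otimes B$ is dense in the image of $P^{i-1}\ctens B$. It is also closed, because $B$ is noetherian and complete. The two images are therefore equal.
\end{proof}

\begin{prop}\label{model}
Let $A$ be a flat $\rW$-algebra, topologically of finite type, with a $k$-morphism $\Spec A/p\to Y$. For a base ring $B$ over $A$, put $X_B=X\times_Y\Spec B/p$. Let $L$ be a lattice of $\EE$ on $X_A/A$. Suppose either that
\begin{itemize}
\item[(a)] $g$ is $q$-convex, or
\item[(b)] $g$ is $e$-concave and $A/p$ is smooth over $k$.
\end{itemize}
Then there is a complex $P$ of topologically projective $A$-modules, finitely generated in degrees $>d+q$ in case \textnormal{(a)} and in degrees $\le d-e-2$ in case \textnormal{(b)}, with the following property. For all $j$ and all base rings $B$ over $A$, the modules
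\[
\rH^j(P\ctens_AB)\quad\text{and}\quad\rH^j_{\cris}(X_B/B,L)
\]
are joined by a chain of isogenies, natural in $B$.
\end{prop}

By \ref{bc}, we may assume in the proof that $Y=\Spec A/p$.

\begin{nothing}
\textit{Proof of \ref{model} in case (a).}
Put $K=\rR\Gamma_{\cris}(X/A,L)$. It is derived $p$-complete. As $L$ is $p$-torsion-free on local liftings, $K/p$ is the de Rham cohomology of the coherent sheaf $L_X$ relative to $Y$. In total degree $>d+q$, the Hodge spectral sequence involves only the groups $\rH^b(X,L_X\otimes\Omega^a_{X/Y})$ with $b>q$, which are finitely generated. Hence $K/p$ has a bounded above free resolution that is finitely generated in degrees $>d+q$. Lift it by \ref{lift}.

It remains to show that $K\ctens^{\mathrm L}_AB\to\rR\Gamma_{\cris}(X_B/B,L)$ induces isogenies on cohomology. Using a finite affine covering, we reduce to the case where $X$ has an affine smooth lifting $\Spf S$ over $A$. Both sides are then given by de Rham complexes. So it suffices to consider the map
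\[
N\ctens^{\mathrm L}_AB\to N\otimes_S(S\ctens_AB)
\]
for a finite $S$-module $N$ with $N[\frac1p]$ projective. This map is natural in $N$ and is an isomorphism if $N$ is free. In general, multiplication by some power of $p$ on $N$ factors through a finite free module, so that power kills the cohomology of the cone. \qed
\end{nothing}

\begin{nothing}
\textit{Proof of \ref{model} in case (b).}
Now $X$ is smooth over $k$. Changing $L$ by an isogeny, we may assume that it comes from a lattice on $X/\rW$. Choose a lattice $L'$ of $\EE^\vee$ on $X/\rW$ such that the duality pairing sends $L\otimes L'$ to $\OO$.

We first turn these lattices into perfect complexes on the big crystalline topos of $X/\rW$. Let $\UU$ be the disjoint union of smooth liftings of the members of a finite affine covering of $X$. Let $D^\bullet$ be the associated \v Cech--Alexander cosimplicial ring of completed PD envelopes, so $D^0=\OO(\UU)$. Each projection makes $D^m/p^n$ flat over $D^0/p^n$. The module $L_\UU$ is $p$-torsion-free, and it is a perfect complex because $D^0$ is regular. Thus, for every projection,
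\[
L(D^m/p^n)=L_\UU\otimes^{\mathrm L}_{D^0}D^m/p^n .
\]
These modules therefore form a diagram of perfect complexes which is cartesian in the derived sense. Since $\UU$ covers the final object of the topos, descent for the derived $\infty$-category gives a perfect complex $\bL$. Locally it is the derived pullback of $L_\UU$, and $\HH^0(\bL)=L$.

Define $\bL'$ in the same way, and let $\bM$ be its derived dual. The pairing gives morphisms $L\leftarrow\bL\to\bM$. Their cones are bounded, and their cohomology sheaves are killed by a power of $p$, because $L_\UU[\frac1p]$ and $L'_\UU[\frac1p]$ are projective and dual to each other. So we may replace the cohomology of $L$ by the derived $p$-complete complex
\[
K_B=\rR\Gamma_{\cris}(X_B/B,\bM).
\]

The PD envelopes in the \v Cech--Alexander complex of $X_B/B$ are $p$-torsion-free. Hence $K_B/p$ is the cohomology of $\bM$ on the crystalline site of $X_B$ over $B/p$. On that site, the Poincar\'e lemma resolves $\OO$ by the linearizations of the sheaves $\Omega^a$, $0\le a\le d$. Linearization is an exact direct image from the topos localized at $X_B$ (\cite{BO} 5.27, 6.10, 6.12). Tensor this resolution with $\bM$ and apply the projection formula, which holds since $\bM$ is perfect. We obtain a finite filtration on $K_B/p$, natural in $B$, with graded pieces
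\begin{equation}\label{eq graded}
\rR\Gamma\bigl(X_B,\bM_{X_B}\otimes\Omega^a_{X_B/(B/p)}\bigr)[-a],\qquad 0\le a\le d.
\end{equation}
They commute with derived base change along $A/p\to B/p$, as $g$ is flat. By derived Nakayama, $K_A\ctens^{\mathrm L}_AB\simeq K_B$.

Finally, the value of $\bL'$ on $X$ is the coherent sheaf $L'_X$ placed in degree zero, since $L'_\UU$ is $p$-torsion-free. For $B=A$, the complex \eqref{eq graded} is therefore
\[
\RHom_X(L'_X\otimes\Omega^{d-a}_{X/Y},\Omega^d_{X/Y})[-a].
\]
By \ref{duality}, $K_A/p$ is finite up to degree $d-e-2$. We conclude by \ref{lift}. \qed
\end{nothing}

\section{Convergence of higher direct images}\label{sec images}

In this section we prove \ref{thm A}, beginning with a smooth base.

\begin{prop}\label{smooth base}
Suppose that $Y$ is smooth, affine and connected, with a smooth lifting $\Spf A$ over $\rW$.

\textnormal{(i)} Let $i$ satisfy \ref{thm A}\textnormal{(a)} or \textnormal{(b)}, and let $L$ be a lattice of $\EE$ on $X/A$. Then $\rH^i(A)$ is a finite projective $A[\frac1p]$-module, and
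\[
\rH^i(A)\otimes_AB\simeq\rH^i_{\cris}(X_B/B,L)[\tfrac1p]
\]
for every base ring $B$ over $A$. The presheaf $\rH^i(-;\EE)$ is a convergent isocrystal.

\textnormal{(ii)} Suppose that $g$ is $e$-concave and $j\le d-e-1$. For every injective morphism of enlargements $A\to B$, the map $\rH^j(A)\to\rH^j(B)$ is injective.
\end{prop}
\begin{proof}
(i) Take $P$ as in \ref{model} and $Q$ as in \ref{three}. By \eqref{eq comp}, we have $\rH^i(B)=\rH^i(Q\otimes_AB)[\frac1p]$ for every morphism of enlargements $A\to B$.

For a maximal ideal $x$ of $A[\frac1p]$, put $b(x)=\dim\rH^i(Q\otimes\kappa(x))$. Suppose that $x$ and $x'$ specialize to the same point of $Y$. They are then defined by two maps $A\to O$, where $O$ is the ring of integers of a finite Galois extension of $\rW[\frac1p]$, which agree modulo the maximal ideal of $O$. Both maps give $O$ the same structure of enlargement. So $b(x)$ and $b(x')$ are both equal to the dimension of $\rH^i(O)$.

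The locus where $b$ exceeds its minimum is thus a union of residue classes. It is also a proper Zariski closed subset of a smooth connected affinoid. Such a subset contains no residue class, so it is empty. The first two assertions now follow from \ref{Grauert}. Since $A$ is smooth, every enlargement receives a morphism from $A$, and the last assertion follows.

(ii) Put $n=d-e-2$. For $j\le n$, apply (i). For $j=n+1$, the proof of (i) in degree $n$ shows that the map $P^n\to A^t$ of \ref{three} has constant rank after inverting $p$. Its components are coordinates of $d^n$, and it has the same kernel as $d^n$. Hence this kernel has a complement in $P^n[\frac1p]$, on which $d^n$ has a continuous left inverse.

The cokernel of $d^n[\frac1p]$ is consequently a topological direct summand of $P^{n+1}[\frac1p]$, compatibly with completed base change. It contains $\rH^{n+1}$ as a submodule. Since $P^{n+1}\to P^{n+1}\ctens B$ is injective, the assertion follows.
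\end{proof}

\begin{nothing}
\textit{Proof of \ref{thm A} in case (a).}
We may assume that $Y$ is affine and connected. Any two closed points are joined by a chain of irreducible curves. Applying \ref{bc} and \ref{smooth base} to their normalizations, we see that $\dim\rH^i_{\conv}(X_y,\EE)$ is a constant $b$, independent of the closed point $y$.

Write $\OO(Y)=S/\mathfrak a$ with $S=\rW\langle x_1,\dots,x_N\rangle$, and let $A_m$ be the $p$-adic completion of $S[\mathfrak a^m/p]$. This is an enlargement of $Y$, and every enlargement receives a morphism from some $A_m$. The ring $A_m[\frac1p]$ is reduced, being the ring of an affinoid subdomain of a polydisc.

Fix $A=A_m$, with structure map $u$. For large $n$, the $n$-th Frobenius of $\Spec A/p$ factors through the reduced subscheme. Hence $F^n\circ u$ extends to $\Spec A/p$. Apply \ref{model}(a) and \ref{three} to $\EE_n$ over $A^{\sigma^n}$. By \eqref{eq Frob} and \eqref{eq comp}, we obtain a complex $Q$ of finite projective $A$-modules such that
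\[
\rH^i(B)=\rH^i(Q\otimes_AB)[\tfrac1p]
\]
naturally in the enlargement $B$ over $A$.

Let $x$ be a maximal ideal of $A[\frac1p]$. The ring of integers of $\kappa(x)$ is an enlargement of a closed point of $Y$. By \ref{smooth base} over that point, $\dim\rH^i(Q\otimes\kappa(x))=b$. So \ref{Grauert} shows that $\rH^i(A)$ is finite projective and that $\rH^i(B)=\rH^i(A)\otimes_AB$. As $m$ is arbitrary, the presheaf $\rH^i(-;\EE)$ is a convergent isocrystal. It is equal to $\rR^ig_{\conv*}\EE$ by \ref{presheaf}. \qed
\end{nothing}

\begin{nothing}
\textit{Proof of \ref{thm A} in case (b).}
By de Jong's theorem (\cite{dJ} 4.1), there is a proper surjective morphism $Y'\to Y$ with $Y'$ smooth. Put $\FF^j=\rR^jg_{\fl*}\epsilon^*\EE$ and let $j\le d-e-2$. By \ref{bc}, \ref{smooth base} and \ref{flat}(ii), the pullback of $\FF^j$ to $Y'$ is a coherent crystal. So is $\FF^j$, by \ref{flat}(iii).

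Applied to $X$, \ref{flat}(i) gives a spectral sequence
\[
\rR^a\epsilon_*\FF^j\Rightarrow\rR^{a+j}g_{\conv*}\EE .
\]
Applied to $Y$, it shows that the terms with $a>0$ and $j\le d-e-2$ vanish. Therefore $\rR^ig_{\conv*}\EE=\epsilon_*\FF^i$ for $i\le d-e-2$, and this is a convergent isocrystal.

In both cases (a) and (b), a Frobenius structure on $\EE$ induces one on $\rR^ig_{\conv*}\EE$, by \eqref{eq Frob}. \qed
\end{nothing}

\section{Frobenius antecedents and logarithmic growth}\label{sec growth}

\begin{nothing}\label{def growth}
A \emph{chart} of a smooth variety $Z$ is a smooth lifting $\Spf S$ over $\rW$ of a connected affine open subset, with invertible \'etale coordinates $x_1,\dots,x_N$. Let $\phi$ be the Frobenius lifting with $\phi(x_j)=x_j^p$, and put $\theta_j=\nabla(x_j\partial_j)$. In multi-index notation, $\binom{\theta}{\mu}=x^\mu\partial^{[\mu]}$.

Let $\GG$ be a convergent isocrystal on $Z$ and $M_n$ the value of $\GG_n$ on the chart. We give $M_0$ the norm defined by a lattice. We say that $\GG$ has growth at most $\delta$ on the chart if the operator norms satisfy
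\begin{equation}\label{eq growth}
\Bigl\|\binom{\theta}{\mu}\Bigr\|\le C(1+|\mu|)^\delta\qquad(\mu\in\mathbb N^N)
\end{equation}
for some constant $C$. We have
\begin{equation}\label{eq decomp}
M_0=\phi^{n*}M_n=\bigoplus_{0\le\alpha_j<p^n}x^\alpha\otimes M_n,\qquad
\theta_j(x^\alpha\otimes m)=x^\alpha\otimes(\alpha_j+p^n\theta_j)m .
\end{equation}

Let $\mathrm{LA}_n$ be the space of functions $f:\mathbb Z_p^N\to\mathbb Q_p$ such that each $f(\alpha+p^nz)$ belongs to $\mathbb Q_p\langle z\rangle$, normed by the maximum of the Gauss norms. Amice's theorem \cite{Am} says that the functions $\lfloor\mu/p^n\rfloor!\binom{z}{\mu}$ form an orthonormal basis of $\mathrm{LA}_n$. The $\theta_j$ preserve a lattice of $M_n$. So the formula
\[
f(\theta)(x^\alpha\otimes m)=x^\alpha\otimes f(\alpha+p^n\theta)m
\]
defines a continuous action of $\mathrm{LA}_n$ on $M_0$, extending that of polynomials.
\end{nothing}

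\begin{prop}\label{criterion}
The following conditions are equivalent.
\begin{itemize}
\item[(i)] $\GG$ has growth at most $\delta$ on the charts of some covering of $Z$.
\item[(ii)] There are lattices $L_n$ of $\GG_n$ on $Z/\rW$ and an integer $c$ such that
\begin{equation}\label{eq sandwich}
L_0\subset F^{n*}L_n\subset p^{-c-\lceil n\delta\rceil}L_0\qquad(n\ge0).
\end{equation}
\item[(iii)] $\GG$ has growth at most $\delta$ on every chart.
\end{itemize}
\end{prop}
\begin{proof}
Assume (i); we may take the covering finite. Choose a lattice $L_0$ of $\GG$. On one of the charts, write $m\in L_0$ as $\sum x^\alpha\otimes m_\alpha$. Let $L_n\subset M_n$ be the $S$-module generated by all the elements $\theta^\gamma m_\alpha$. It is the smallest $\nabla$-stable submodule whose pullback by $\phi^n$ contains $L_0$.

We have $x^\alpha\otimes\theta^\gamma m_\alpha=f(\theta)m$, where $f$ equals $((z-\alpha)/p^n)^\gamma$ on $\alpha+p^n\mathbb Z_p^N$ and vanishes elsewhere. This function has norm one in $\mathrm{LA}_n$. By Amice's theorem and \eqref{eq growth},
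\[
\|f(\theta)\|\le C\sup_\mu\bigl|\lfloor\mu/p^n\rfloor!\bigr|_p(1+|\mu|)^\delta
\le Cp^{n\delta}\sup_{\nu\in\mathbb N^N}|\nu!|_p(1+N+|\nu|)^\delta .
\]
The last supremum is finite and independent of $n$. This proves \eqref{eq sandwich} on the chart, and shows that $L_n$ is a finitely generated $S$-module spanning $M_n$.

The minimality property of $L_n$ does not depend on the lifting or the coordinates. Its formation commutes with shrinking the chart, since it suffices to let $m$ run through generators of $L_0$. The local lattices therefore glue, and (ii) follows.

Assume (ii), and take any chart. Given $\mu$, let $n\ge0$ be minimal with $p^n>|\mu|$. The function $\binom z\mu$ has norm one in $\mathrm{LA}_n$, so $\binom\theta\mu$ preserves $\phi^{n*}L_n$ by \eqref{eq decomp}. By \eqref{eq sandwich}, its norm is at most $p^{c+\lceil n\delta\rceil}=O((1+|\mu|)^\delta)$. This gives (iii), which implies (i).
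\end{proof}

\begin{nothing}\label{growth pullback}
The conditions of \ref{criterion} are preserved by pullback along a morphism $h$ of smooth varieties. Indeed, Frobenius liftings on charts are flat, so the $p$-torsion-free quotients of the crystals $h^*L_n$ again satisfy \eqref{eq sandwich}. The definition for arbitrary varieties given in the introduction therefore agrees with \ref{def growth} in the smooth case.
\end{nothing}

The next estimate is a form of the theorem of Berthelot and Ogus (\cite{BO} 8.20; see \cite{Og94} for coefficients). We give the proof because our lattices need not be locally free.

\begin{prop}\label{Mazur}
Let $\Lambda$ be a complete discrete valuation ring over $\rW$ with uniformizer $p$, and $\phi:\Lambda\to\Lambda$ a finite lifting of Frobenius. Let $Z$ be a smooth separated $\Lambda/p$-scheme of finite type and pure dimension $d$, and $L$ a lattice on $Z/\Lambda$. Put $a=\max(0,i-d)$ and $b=\min(i,d)$. The image of
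\[
\Phi:\phi^*\rH^i_{\cris}(Z/\Lambda,L)\to H:=\rH^i_{\cris}(Z/\Lambda,F^*L)
\]
contains $p^bH$ and is contained in $p^aH$.
\end{prop}
\begin{proof}
Choose a finite affine covering $(U_j)$ of $Z$, with smooth liftings $\UU_j$ and liftings of Frobenius over $\phi$. For a nonempty set $J$ of indices, embed $U_J=\bigcap_{j\in J}U_j$ in $\prod_{j\in J}\UU_j$. Let $K_J$ be the de Rham complex of $F^*L$ on the completed PD envelope, and $K'_J$ the pullback by $\phi$ of that of $L$. Their terms are $p$-complete and $p$-torsion-free. The total \v Cech complexes $\Tot K'_\bullet$ and $\Tot K_\bullet$ compute the source and target of $\Phi$.

On $t$-forms, $\Phi$ is divisible by $p^t$. It therefore sends $K'_J$ into the subcomplex
\[
(\eta K_J)^t=\{x\in p^tK_J^t\mid dx\in p^{t+1}K_J^{t+1}\}.
\]
We claim that $K'_J\to\eta K_J$ is a quasi-isomorphism. The functor $\eta$ preserves quasi-isomorphisms of $p$-torsion-free complexes. By projecting to one factor $\UU_j$ and using the Poincar\'e lemma, we may replace $K_J$ and $K'_J$ by the de Rham complexes $K$ and $K'$ on a smooth lifting of $U=U_J$.

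Division by $p^t$ in degree $t$ gives a quasi-isomorphism from $(\eta K)/p$ to $\rH^\bullet(K/p)$ with its Bockstein differential (\cite{BMS} 6.12). Let $F_U:U\to U'$ be the relative Frobenius. The complex $F_{U*}\Omega_U^\bullet$ has locally free terms and locally free cohomology, so its cohomology commutes with tensoring by any $\OO_{U'}$-module. Hence the composite $K'^t/p\to\rH^t(K/p)$ is the inverse Cartier isomorphism tensored with $K'^0/p$. This proves the claim modulo $p$, and then integrally by completeness. The image of $\Phi$ is thus the image of $\rH^i(\Tot\eta K_\bullet)$ in $H$.

The map $\rH^i(\Tot\tau_{\le b}K_\bullet)\to H$ is surjective. If $b=i$ this holds for degree reasons, and if $b=d$ it holds because $K_J$ has no cohomology above degree $d$. Since $p^b\tau_{\le b}K_J\subset\eta K_J$, the image of $\Phi$ contains $p^bH$.

Suppose now that $a>0$. The map $\eta K_J\to K_J/p^a$ vanishes in degrees $\ge a$, so it factors through $\tau_{\le a-1}(K_J/p^a)$. The groups $\rH^t(K_J/p^a)$ are the sections over $U_J$ of a quasi-coherent sheaf on the Witt scheme $\rW_a(Z)$. Here a Witt vector $(z_s)$ acts by the horizontal function $\sum_{s<a}p^s\tilde z_s^{\,p^{a-s}}$, where $\tilde z_s$ is any lift of $z_s$. The \v Cech cohomology of this sheaf is its Zariski cohomology, which vanishes above degree $d$. As $i=a+d$, we obtain
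\[
\rH^i\bigl(\Tot\tau_{\le a-1}(K_\bullet/p^a)\bigr)=0.
\]
The image of $\Phi$ therefore maps to zero in $\rH^i(\Tot K_\bullet/p^a)$, that is, it lies in $p^aH$.
\end{proof}

\begin{nothing}\label{pf B}
\textit{Proof of \ref{thm B}.}
By \ref{presheaf}, \ref{bc} and the definition of growth, we may assume that $Y$ is smooth and is the special fiber of a chart $\Spf A$. Then $X$ is smooth over $k$. Choose lattices $L_n$ of $\EE_n$ on $X/\rW$ satisfying \eqref{eq sandwich}.

Let $\Lambda$ be the $p$-adic completion of $A_{(p)}$, and $Z$ the generic fiber of $g$. The maps $\phi$ and $\theta_j$ extend to $\Lambda$. By \ref{smooth base}(i),
\[
V_n:=\rH^i_{\cris}(Z/\Lambda,L_n)[\tfrac1p]=(\rR^ig_{\conv*}\EE_n)(A)\otimes_A\Lambda .
\]
By \eqref{eq Frob}, the iterates of $\Phi$ give horizontal isomorphisms $\phi^{n*}V_n\simeq V_0$.

For a lattice $L$ of $\EE_n$ on $X/\rW$, let $N(L)\subset V_n$ be the image of $\rH^i_{\cris}(Z/\Lambda,L)$. It is finitely generated, by \ref{model} and \ref{three}. It is stable under the connection of $V_n$. Indeed, this is the Gauss--Manin connection, which is defined on integral cohomology because $L$ is a crystal over $\rW$ (\cite{Ber74} V 3.6).

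Applying \ref{Mazur} successively to $L_n,F^*L_n,\dots,F^{(n-1)*}L_n$, we find
\[
p^{nb}N(F^{n*}L_n)\subset\phi^{n*}N(L_n)\subset p^{na}N(F^{n*}L_n).
\]
On the other hand, \eqref{eq sandwich} gives
\[
N(L_0)\subset N(F^{n*}L_n)\subset p^{-c-\lceil n\delta\rceil}N(L_0).
\]
Put $N_n=p^{-nb}N(L_n)$ and $w=b-a=\min(i,2d-i)$. These $\nabla$-stable lattices satisfy
\[
N_0\subset\phi^{n*}N_n\subset p^{-c-\lceil n(\delta+w)\rceil}N_0 .
\]
Formula \eqref{eq decomp} and the proof of (ii)$\Rightarrow$(iii) in \ref{criterion} apply equally over $\Lambda$. Hence $\binom\theta\mu$ has norm $O((1+|\mu|)^{\delta+w})$ on $V_0$.

Finally, $A\to\Lambda$ is isometric because $A/p$ is a domain. The module $(\rR^ig_{\conv*}\EE)(A)$ is finite projective, so its norm is equivalent to the one induced by $V_0$. The same estimate therefore holds on this module. \qed
\end{nothing}

\section{A Lefschetz theorem and optimality of the bounds}\label{sec examples}

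\begin{nothing}\label{deformation}
Keep the notation of \ref{cor Lef}, and let $f_0,\dots,f_e$ be linear forms defining $V$. We compactify the deformation to the normal cone of $V$. Let $\overline{\mathcal X}\subset\mathbb P^{N+e+1}\times\mathbb A^1$, with coordinates $([x:z_0:\dots:z_e],t)$, be defined by the homogeneous equations of $\overline X$ in $x$ and by
\[
f_j(x)=tz_j\qquad(0\le j\le e).
\]
Let $\mathcal X$ be the open subscheme where $x\ne0$ and $[x]\in X$, with projections $\pi:\mathcal X\to X$ and $h:\mathcal X\to\mathbb A^1$.

The fiber of $h$ is $X$ for $t\neq0$, and is the total space of $\OO_V(1)^{e+1}$ for $t=0$. Moreover $\mathcal X$ is cut out by $e+1$ equations in a smooth $\mathbb A^1$-scheme of relative dimension $d+e+1$. So $h$ is smooth of relative dimension $d$. The boundary has fiber $\overline X\setminus X$ for $t\ne0$ and $\mathbb P^e$ for $t=0$. Hence $h$ is $e$-concave.
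\end{nothing}

\begin{nothing}\label{pf Lef}
\textit{Proof of \ref{cor Lef}.}
Let $j\le d-e-1$, and let $\xi\in\rH^j_{\conv}(X,\EE)$ restrict to zero on $V$. Pulling back by $\pi$ gives compatible classes $\xi_B\in\rH^j(B,u;\pi^*\EE)$ for all enlargements $(B,u)$ of $\mathbb A^1$.

Take $A=\rW\langle t\rangle$ and $B=\rW\langle t/p\rangle$. For the latter, $u$ factors through the origin. So $\mathcal X_u\to X$ factors through $V$, and $\xi_B=0$. By \ref{smooth base}(ii), $\xi_A=0$. Specializing at $t=1$ gives $\xi=0$.

If $j\le d-e-2$, Theorem \ref{thm A} for $h$ gives
\[
\dim\rH^j_{\conv}(X,\EE)=\dim\rH^j_{\conv}(\mathcal X_0,\pi^*\EE)<\infty .
\]
This is at least $\dim\rH^j_{\conv}(V,\EE)$, because $\mathcal X_0\to V$ has a section. The restriction map is therefore bijective. \qed
\end{nothing}

In the remaining examples, $k$ is algebraically closed.

\begin{nothing}\label{ex concave}
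Let $0\le e<d$. Apply \ref{deformation} to a Veronese embedding of $X=\overline X=\mathbb P^d$, with $V$ a smooth complete intersection of $e+1$ hypersurfaces of the same large degree. The group $\rH^{d-e-1}_{\conv}$ has dimension at most one for $\mathbb P^d$. It has dimension at least two for $V$, and hence for $\mathcal X_0$. So $\rR^{d-e-1}h_{\conv*}\OO$ is not a convergent isocrystal, although $h$ is smooth and $e$-concave.
\end{nothing}

\begin{nothing}\label{ex convex}
Let $0\le q<d$ and $s=d-q$. The variety $\mathbb P^q\times\mathbb A^s$ is $q$-convex over $k$. Its convergent cohomology in degree $d+q$ is the top de Rham cohomology of the closed unit polydisc of dimension $s$. Exact top-degree forms on this polydisc are dense, but the form
\[
\sum_{n\ge0}p^n(x_1\cdots x_s)^{p^n-1}\,dx_1\wedge\dots\wedge dx_s
\]
is not exact, since the coefficients of a primitive could not tend to zero. A continuous map of Banach spaces with finite-dimensional cokernel has closed image. The cohomology in degree $d+q$ is therefore infinite-dimensional.
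\end{nothing}

\begin{nothing}\label{ex growth}
Let $\mathcal A\to Y$ be the universal elliptic curve over a fine modular curve of level prime to $p$, and $\HH$ its first direct image. On the residue disc of an ordinary point, with Serre--Tate parameter $1+t$, the lattice of $\HH$ has a basis $e_0,e_1$ over $\rW[[t]]$ with
\[
\nabla e_0=0,\qquad\nabla e_1=e_0\otimes d\log(1+t)
\]
(\cite{Ka81}). The section $v=e_1-\log(1+t)e_0$ is horizontal.

Let $g:X\to Y$ be the $d$-th fiber power of $\mathcal A$, and $\EE=g^*\mathrm{Sym}^{r-1}\HH$. It has rank $r$, and thus growth at most $r-1$. Put $w=\min(i,2d-i)$. By the K\"unneth and projection formulas, $\mathrm{Sym}^{r-1}\HH\otimes\HH^{\otimes w}$ is a direct summand of $\rR^ig_{\conv*}\EE$. One coordinate of its horizontal section $v^{r-1}\otimes v^{\otimes w}$ is $\pm\log(1+t)^{r-1+w}$.

Growth at most $\lambda$ forces the Gauss norm of radius $\rho$ of such a coordinate to be $O((\log 1/\rho)^{-\lambda})$ as $\rho\to1$. The Gauss norm is multiplicative, and that of $\log(1+t)$ is comparable to $(\log1/\rho)^{-1}$. Hence $\lambda\ge r-1+w$, and the bound of \ref{thm B} is attained.
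\end{nothing}

\end{document}
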